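# The Empirical Content of Matching Models for the Marriage Market

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise what stable matching implies for aggregate marriage data when preferences are fixed, populations vary, and unobserved heterogeneity is unrestricted. In particular, separability is not imposed. For finitely many markets, the rationalisable data form an explicit polytope, up to its boundary. The polytope is the same with and without transferable utility, and it delivers sharp counterfactual bounds. When everyone marries, no restriction survives: every continuous, positive matching function on a compact set of populations is generated exactly by one transferable utility economy. With singles, we derive a Slutsky-type condition that is necessary and, in strict form, locally sufficient for analytic matching functions. As a consequence, the hypothesis of unchanged complementarities, which US data strongly reject under the Logit assumption, is generically irrefutable without separability.

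## 1 Introduction

Marriage patterns change across cohorts for two reasons: the supplies of different kinds of men and women change, and preferences may change too. Structural matching models are used to tell the two apart. The usual tool is the transferable utility model of Becker (1973) with the Logit heterogeneity of Choo and Siow (2006). With it, Chiappori, Salanié, and Weiss (2017) (hereafter, CSW) conclude that educational complementarities have increased in the US.

Gualdani and Sinha (2023) show that this conclusion does not survive when the Logit assumption is replaced by several nonparametric restrictions. They treat each cohort on its own. They also maintain transferable utility and separability, which excludes interactions between the spouses' unobserved traits.

Their findings lead to a more basic question. Suppose that preferences, including the whole distribution of unobserved traits, are the same in all cohorts and are otherwise arbitrary. Which sequences of marriage tables can stable matching produce? The answer determines which conclusions come from the theory itself. This paper provides it through three results.

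First, we characterise the rationalisable data from finitely many markets by a linear program (Theorem 1). Each person is summarised by a ranking of the markets in which he or she marries. The main restriction is that, for a couple formed in one market, every other market is ranked higher by at least one spouse. This ordinal condition is necessary under any transfer technology. Outside a set of measure zero, it is sufficient both with perfectly transferable utility and with no transfers. The two theories are therefore observationally equivalent outside that set. For two markets, the program reduces to inequalities in conditional match probabilities.

Second, we prove a Sonnenschein–Mantel–Debreu theorem for matching (Theorem 2). If everyone marries, who marries whom can be any continuous, positive function of the population on a compact set. This holds with fixed preferences and a unique equilibrium table. It follows that the null hypothesis of CSW generically has no testable implications without separability, even when singles are observed (Corollary 2).

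Third, we determine the local restrictions on a matching function with singles (Theorem 3). The marriage table and the responses of marriage rates to population changes must be the margins of one nonnegative three-way array. For analytic functions that satisfy this condition strictly, there is no further local restriction.

Section 2 reviews earlier work, Section 3 sets out the model, Section 4 states the main results, Section 5 applies them to sorting and marital premia, and Section 6 concludes. All proofs are in the appendices.

## 2 Literature review

Galichon and Salanié (2022) develop the separable model with known shock distributions. Sinha (2018) and Gualdani and Sinha (2023) study it with unknown distributions. Decker, Lieb, McCann, and Stephens (2013) derive sign and symmetry restrictions on the responses of singles to population changes in the Logit model. Theorem 3 determines what remains of such restrictions in general.

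Less is known without separability. Fox, Yang, and Hsu (2018) identify unobserved complementarities using many markets and match-specific regressors. Chiappori, Nguyen, and Salanié (2026) find that separable estimates are fairly robust to particular non-separable perturbations. We allow arbitrary interactions between latent types and use only population variation.

Echenique (2008) and Echenique, Lee, Shum, and Yenmez (2013) give revealed preference characterisations of stability when preference types are observed. In the latter paper, transferable utility is strictly more restrictive than non-transferable utility. Theorem 1 shows that this gap closes under unrestricted heterogeneity. It is a two-sided counterpart of McFadden and Richter (1991) and Kitamura and Stoye (2018), with the added difficulty that choice sets are endogenous and unobserved. Theorems 2 and 3 are counterparts of Debreu (1974) and Chiappori and Ekeland (1999) in demand theory.

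The proofs borrow several ideas:

- The restriction on rankings is a form of the classical opposition of interests between spouses (Roth and Sotomayor, 1990).
- Appendix A.1 combines stable allocations (Baïou and Balinski, 2002), monotone fixed points (Adachi, 2000), and weak limits (Greinecker and Kah, 2021).
- Appendix A.2 uses the known link between aligned preferences and surplus maximisation; see Echenique, Root, and Sandomirskiy (2024).
- The layers in Appendix A.3 are related to Subramanian's unrolling of stable marriage into a comparator circuit; see Cook, Filmus, and Lê (2014). Here a single instance must select prescribed matchings at many populations.

## 3 The model

**Assumption 1** (*Large markets*). There is a continuum of agents. Men have observed types $x\in\mathcal X$ and women have observed types $y\in\mathcal Y$. The set $\mathcal K=\mathcal X\sqcup\mathcal Y$ is finite. A *population* is a vector of masses $z=(m,w)\in\mathbb R^{\mathcal K}_{++}$.

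**Assumption 2** (*Latent types*). Men of type $x$ have latent types $i$ with distribution $F_x$ on a Polish space $\mathcal I_x$. Women of type $y$ have latent types $j$ with distribution $G_y$ on a Polish space $\mathcal J_y$. Let $\mathcal I=\bigsqcup_x\mathcal I_x$ and $\mathcal J=\bigsqcup_y\mathcal J_y$.

**Assumption 3** (*Payoffs*). A couple chooses an arrangement $c$ from a compact metric space $C$. The spouses receive $u(i,j,c)$ and $v(i,j,c)$, where $u$ and $v$ are continuous. Singles receive zero.

An *economy* consists of the objects in Assumptions 2 and 3. It has *transferable utility* (TU) if $C=[0,1]$, $u=c\,\Phi(i,j)$, and $v=(1-c)\Phi(i,j)$. It has *non-transferable utility* (NTU) if $C$ is a singleton. Other choices give imperfectly transferable utility. The separable model is the TU case
$$\Phi(i,j)=\Phi_{xy}+(\epsilon_{iy}-\epsilon_{i0})+(\eta_{xj}-\eta_{0j}).$$

A *matching* at $z$ is a measure on the space of households $(\mathcal I\times\mathcal J\times C)\sqcup\mathcal I\sqcup\mathcal J$ with marginals $\sum_xm_xF_x$ and $\sum_yw_yG_y$. It is *stable* if two conditions hold on its support. All payoffs are nonnegative, and no man and woman have an arrangement that makes both strictly better off. Stable matchings exist by Lemma A.1.

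The *table* of a matching is the matrix $\mu=(\mu_{xy})$ of masses of couples. Conditional match probabilities and marriage rates are
$$p_{y|x}=\frac{\mu_{xy}}{m_x},\qquad p_{x|y}=\frac{\mu_{xy}}{w_y},\qquad r_x=\sum_yp_{y|x},\qquad r_y=\sum_xp_{x|y}.$$

An economy *generates* $\mu$ at $z$ if every stable matching at $z$ has table $\mu$. Uniqueness of the table is standard in this literature. Without it, a zero surplus would rationalise any data.

## 4 Identification

### 4.1 Data and objects of interest

The analyst observes populations $z^1,\dots,z^T$ and feasible tables $\mu^1,\dots,\mu^T$. Stable matchings scale with the population, so we take the populations to be pairwise non-proportional. We ask whether one economy generates all the tables, and what such an economy can generate at a new population.

### 4.2 A linear program

Say that $z$ *dominates* $z'$ if $w_y/m_x\ge w'_y/m'_x$ for all $(x,y)$, so that every sex ratio is at least as favourable to men at $z$. This is a partial order on the $T$ markets.

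A *list* is a possibly empty sequence of distinct markets. It records the markets in which a person marries, from best to worst.

**Definition 1** (*Admissible and compatible lists*). Lists are *admissible* if, whenever market $s$ dominates a different market $t$:

- a man's list that contains $t$ has $s$ before $t$;
- a woman's list that contains $s$ has $t$ before $s$.

Two lists are *$t$-compatible* if both contain $t$ and every other market appears before $t$ on at least one of them.

**Definition 2** (*The polytope*). $\mathcal P$ is the set of $(\mu^1,\dots,\mu^T)$ for which there are probability vectors $f_x,g_y$ on admissible lists, and numbers $\pi^t_{xy}(L,L')\ge0$ that vanish unless $L,L'$ are $t$-compatible, such that
$$
\begin{aligned}
\sum_{y,L'}\pi^t_{xy}(L,L')&=m^t_x\,f_x(L)\,\mathbf 1\{t\in L\},\\
\sum_{x,L}\pi^t_{xy}(L,L')&=w^t_y\,g_y(L')\,\mathbf 1\{t\in L'\},\\
\sum_{L,L'}\pi^t_{xy}(L,L')&=\mu^t_{xy}.
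\end{aligned}\tag{1}
$$

**Theorem 1** (*Characterisation*). The polytope $\mathcal P$ has nonempty interior in $\mathbb R^{T|\mathcal X||\mathcal Y|}$. Moreover:

(i) Data generated by any economy belong to $\mathcal P$.

(ii) Every interior point of $\mathcal P$ is generated by a TU economy with finitely many latent types. It is also generated by the NTU economy in which the same surplus must be split equally.

Thus data outside $\mathcal P$ reject unchanged preferences under every transfer technology and every distribution of latent types. Data in its interior reject neither TU nor NTU. The theorem leaves only the boundary unclassified. The program grows quickly with $T$, but any subset of markets gives a valid test.

**Corollary 1** (*Sharp counterfactuals*). Let the data be interior to $\mathcal P$. Let $z^{T+1}$ be proportional to none of the observed populations, and let $\mathcal P^+$ be the polytope for all $T+1$ markets. Consider the tables generated at $z^{T+1}$ by economies that generate the data. Their closure is
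$$\{\nu:(\mu^1,\dots,\mu^T,\nu)\in\mathcal P^+\}.$$
The same holds if only TU economies, or only NTU economies, are allowed.

#### The two market case ($T=2$)

**Proposition 1** (*Closed form*). Two tables belong to $\mathcal P$ if and only if, for all $\alpha\in\mathbb R_+^{\mathcal X}$ and $\beta\in\mathbb R_+^{\mathcal Y}$,
$$\sum_{t=1}^2\sum_{x,y}\min\{\alpha_xp^t_{y|x},\ \beta_yp^t_{x|y}\}\ \le\ \sum_x\alpha_x\min_tr^t_x+\sum_y\beta_y\min_tr^t_y.\tag{2}$$

For example, suppose that 70% of college men and 70% of college women marry college graduates in one cohort, and 60% of each do so in another. Then the two groups' marriage rates in the second cohort must average at least 65%, whatever has happened elsewhere in the market.

### 4.3 The extent of under-identification

The restrictions above disappear when there are no singles, even if a continuum of markets is observed.

**Theorem 2** (*No restrictions when everyone marries*). Let $Z$ be a compact set of populations with $\sum_xm_x=\sum_yw_y=1$. Let $\mu(z)$ be any continuous, strictly positive matrix function on $Z$ with row sums $m$ and column sums $w$. Then one TU economy with countably many latent types generates $\mu(z)$ at every $z\in Z$. So does one NTU economy. If $Z$ is finite, finitely many latent types suffice.

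In such markets, no movement in an index of sorting along distinct normalised populations is, by itself, evidence that preferences have changed.

### 4.4 Local restrictions

We now allow singles again. Let $\sigma_k=1$ for $k\in\mathcal X$ and $\sigma_k=-1$ for $k\in\mathcal Y$. A matching function $\mu(\cdot)$ satisfies *Condition S* at $z$ if there are numbers $\tau_{kxy}\ge0$ such that
$$\sum_k\tau_{kxy}=\mu_{xy}\quad\forall(x,y),\qquad\qquad\sigma_kz_k\,dr_k=\sum_{x,y}\tau_{kxy}\,d\log\frac{w_y}{m_x}\quad\forall k.\tag{3}$$

A change in $w_y/m_x$ creates an imbalance among the people who form $(x,y)$ couples. The fraction $\tau_{kxy}/\mu_{xy}$ of that imbalance is ultimately absorbed by the singles of type $k$.

**Theorem 3** (*A Slutsky-type condition*).

(i) Suppose that an economy generates $\mu(\cdot)$ on an open set. Then the marriage rates are locally Lipschitz and Condition S holds almost everywhere. It holds everywhere if $\mu$ is $C^1$.

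(ii) Let $\mu(\cdot)$ be real analytic and homogeneous of degree one near $z^0$, with every $r_k(z^0)<1$. Suppose that Condition S holds at $z^0$ with every $\tau_{kxy}>0$. Then one TU economy generates $\mu(\cdot)$ on a neighbourhood of $z^0$. So does one NTU economy.

Condition S contains the familiar signs: adding men lowers all male marriage rates and raises all female ones. It also ties the size of these effects to who marries whom. For instance,
$$z_k\left|\frac{\partial r_k}{\partial\log m_x}\right|-z_k\left|\frac{\partial r_k}{\partial\log w_y}\right|\le\sum_{y'\ne y}\mu_{xy'}.$$
The strict condition is open (Appendix B.5). Hence no equality restriction beyond homogeneity and accounting survives. In particular, the symmetry of the Logit model does not.

## 5 Implications for sorting and marital premia

The null hypothesis of CSW allows the gains from marriage to drift by type, while holding complementarities fixed. Without separability, it reads
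$$\Phi^t(i,j)=\Phi(i,j)+\zeta^t_x+\zeta^t_y,\tag{4}$$
with $F_x,G_y$ common to all cohorts. Under the Logit assumption, Gualdani and Sinha (2023) report that US data reject it with a p-value below $10^{-99}$.

**Corollary 2** (*Unchanged complementarities*). Suppose that every $\mu^t_{xy}$ is positive and that the vectors of married masses $(z^t_kr^t_k)_{k\in\mathcal K}$ are pairwise non-proportional. Then the data, including the singles, are generated by TU economies with finitely many latent types that satisfy (4).

Any rejection of (4) on such data must therefore rely on restrictions on unobserved heterogeneity. This differs from the stronger hypothesis of fully unchanged preferences, which Theorem 1 shows to be testable.

Marital education premia are differences between the mean payoffs of observed types. The tables are uninformative about them in the following sense.

**Corollary 3** (*Marital premia*). Let the data be interior to $\mathcal P$. Take any TU economy that generates some tables at $z^1,\dots,z^T$, together with stable matchings whose mean payoffs by type are finite. Then a TU economy that generates the observed data has stable matchings with mean payoffs arbitrarily close to these.

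## 6 Conclusions

With unrestricted latent types, the content of stable matching is ordinal, does not depend on transferability, and operates through the singles. Program (1) tests whether preferences are unchanged and bounds counterfactual tables. Claims about changing complementarities require more than stability and a fixed distribution of traits.

The results have limits. They do not cover search frictions or independent pair-specific shocks. The local converse assumes analyticity. The rationalising economies may have very many latent types, and restricting their number could restore identifying power.

## References

Adachi, H. (2000): "On a Characterization of Stable Matchings," *Economics Letters*, 68, 43–49.

Baïou, M., and M. Balinski (2002): "The Stable Allocation (or Ordinal Transportation) Problem," *Mathematics of Operations Research*, 27, 485–503.

Becker, G.S. (1973): "A Theory of Marriage: Part I," *Journal of Political Economy*, 81, 813–846.

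Chiappori, P.-A., and I. Ekeland (1999): "Aggregation and Market Demand: An Exterior Differential Calculus Viewpoint," *Econometrica*, 67, 1435–1457.

Chiappori, P.-A., D.L. Nguyen, and B. Salanié (2026): "The Econometrics of Matching with Transferable Utility: A Progress Report," arXiv:2604.16127.

Chiappori, P.-A., B. Salanié, and Y. Weiss (2017): "Partner Choice, Investment in Children, and the Marital College Premium," *American Economic Review*, 107, 2109–2167.

Choo, E., and A. Siow (2006): "Who Marries Whom and Why," *Journal of Political Economy*, 114, 175–201.

Cook, S.A., Y. Filmus, and D.T.M. Lê (2014): "The Complexity of the Comparator Circuit Value Problem," *ACM Transactions on Computation Theory*, 6(4); arXiv:1208.2721.

Debreu, G. (1974): "Excess Demand Functions," *Journal of Mathematical Economics*, 1, 15–21.

Decker, C., E.H. Lieb, R.J. McCann, and B.K. Stephens (2013): "Unique Equilibria and Substitution Effects in a Stochastic Model of the Marriage Market," *Journal of Economic Theory*, 148, 778–792.

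Echenique, F. (2008): "What Matchings Can Be Stable? The Testable Implications of Matching Theory," *Mathematics of Operations Research*, 33, 757–768.

Echenique, F., S. Lee, M. Shum, and M.B. Yenmez (2013): "The Revealed Preference Theory of Stable and Extremal Stable Matchings," *Econometrica*, 81, 153–171.

Echenique, F., J. Root, and F. Sandomirskiy (2024): "Stable Matching as Transport: A Welfarist Perspective on Market Design," arXiv:2402.13378.

Fox, J.T., C. Yang, and D.H. Hsu (2018): "Unobserved Heterogeneity in Matching Games," *Journal of Political Economy*, 126, 1339–1373.

Galichon, A., and B. Salanié (2022): "Cupid's Invisible Hand: Social Surplus and Identification in Matching Models," *Review of Economic Studies*, 89, 2600–2629.

Greinecker, M., and C. Kah (2021): "Pairwise Stable Matching in Large Economies," *Econometrica*, 89, 2929–2974.

Gualdani, C., and S. Sinha (2023): "Partial Identification in Matching Models for the Marriage Market," *Journal of Political Economy*, 131(5); arXiv:1902.05610.

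Kitamura, Y., and J. Stoye (2018): "Nonparametric Analysis of Random Utility Models," *Econometrica*, 86, 1883–1909.

McFadden, D., and M.K. Richter (1991): "Stochastic Rationality and Revealed Stochastic Preference," in *Preferences, Uncertainty, and Optimality*, Westview Press.

Rockafellar, R.T. (1970): *Convex Analysis*, Princeton University Press.

Roth, A.E., and M. Sotomayor (1990): *Two-Sided Matching*, Cambridge University Press.

Shapley, L., and M. Shubik (1972): "The Assignment Game I: The Core," *International Journal of Game Theory*, 1, 111–130.

Sinha, S. (2018): "Identification in One-to-One Matching Models with Nonparametric Unobservables," TSE Working Paper 18-897.

## Appendix A. Auxiliary constructions

Distances between tables are measured in $\ell^1$. We use two facts about finite-dimensional convex sets (Rockafellar, 1970, Theorems 6.3 and 6.6). A convex set contains the relative interior of its closure. A linear map sends the relative interior of a convex set onto the relative interior of its image.

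### A.1 Finite approximations

Fix an economy. Choose finitely supported distributions $F^N_x,G^N_y$ converging weakly to $F_x,G_y$, and a finite $1/N$-net $C^N$ of $C$. Call the support points *atoms*, and let $z_a>0$ be the mass of atom $a$ at population $z$.

A *contract* is a triple $e=(i,j,c)$ of two atoms and an arrangement in $C^N$ that gives both a positive payoff. Each atom ranks its contracts by payoff, with ties broken once and for all.

For each party $a$ to a contract $e$, introduce a variable $q_{a,e}\in[0,1]$. Let $q^-_{a,e}$ be the variable for the contract just above $e$ in $a$'s ranking, or zero if there is none. With $b$ the other party, consider the equations
$$q_{a,e}=\min\Big\{1,\ q^-_{a,e}+\frac{z_b}{z_a}\big(1-q^-_{b,e}\big)\Big\}.\tag{A.1}$$

Order vectors $q$ by the usual order on men's coordinates and the reverse order on women's. The right side of (A.1) is continuous and increasing in $q$. It is also increasing in the ratios $w_y/m_x$. Iteration from the greatest vector therefore converges to a solution $q(z)$. This solution is Borel in $z$ and increasing with respect to dominance.

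By (A.1),
$$z_a(q_{a,e}-q^-_{a,e})=z_b(q_{b,e}-q^-_{b,e})\ge0,\qquad\max\{q_{a,e},q_{b,e}\}=1.\tag{A.2}$$
Assign the common mass in (A.2) to contract $e$ and leave everyone else single. Then $q_{a,e}$ is the fraction of $a$ holding $e$ or a higher-ranked contract. By the second equality, no contract blocks this matching. Call its table $\mu^N(z)$.

**Lemma A.1** (*Existence and convergence*). Every economy has a stable matching at every $z$. If it generates $\mu$ at $z$, then $\mu^N(z)\to\mu$.

*Proof.* The finite matchings are tight, since their marginals converge and $C$ is compact. Any weak limit point is a matching at $z$. Its table is the limit of the corresponding tables, because the sets of observed types are clopen.

Each household in the support of the limit is a limit of households in the finite supports. Hence payoffs are nonnegative. A strict block in the limit would, by continuity, give a blocking contract for large $N$. So every limit point is stable, and both claims follow. ∎

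### A.2 Priority economies

A *block* is a finite set of atoms with a finite sequence of *links*, each joining a male and a female atom. An atom of observed type $k$ and *share* $f$ has mass $fz_k$.

The *greedy rule* goes through the links in order, each time marrying as many remaining members of the two atoms as possible. Its table is continuous in $z$. At any stage, an atom is *exhausted* if all its members have married and *untouched* if none has. A repeated link carries no marriages and can be dropped.

A *priority economy* is a finite or countable family of blocks whose shares sum to at most one within each observed type. Any remaining share forms an unlinked atom. The latent types are the atoms. The surplus is $3^{-n}$ on the $n$th link of a block and $-1$ for unlinked pairs.

**Lemma A.2** (*Greedy outcomes*). Under TU, and under equal splitting, a priority economy generates the sum of its blocks' greedy tables at every population.

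*Proof.* Take a stable matching, which exists by Lemma A.1. Unlinked pairs do not marry. Suppose that link $n$ is the first in some block whose mass differs from the greedy mass. Its mass must be smaller. Both its atoms then have members who are single or married along later links. These members receive at most $3^{-n-1}<3^{-n}/2$, so they block with an equal split. ∎

Scaling all shares scales the greedy table. Hence the matching functions of finite priority economies form a convex set, and countable mixtures of them are generated by priority economies.

**Lemma A.3** (*Vertices*). Every vertex of a transportation polytope, possibly with some cells forced to zero, is the greedy outcome for some ordering of its support.

*Proof.* The support is a forest, since otherwise mass could be moved in both directions round a cycle. Order its edges by repeatedly removing an edge at a leaf. At each step, the edge carries the whole remaining mass of the leaf, as the greedy rule requires. ∎

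### A.3 Switches and layers

**Lemma A.4** (*Switches*). Let $z^*$ be a population, and let $Z'$ be a compact set of populations none of which dominates $z^*$. There is a block with a female atom, the *switch*, that ends untouched at all $z$ near $z^*$ and exhausted at all $z\in Z'$. The same holds with a male atom if $z^*$ dominates no point of $Z'$.

*Proof.* Each $z\in Z'$ has a *test* $(x,y,\rho)$ with $w_y/m_x<\rho<w^*_y/m^*_x$. By compactness, finitely many tests cover $Z'$.

For each test, create a male atom $A$ of type $x$ with share $\rho$, a female atom $B$ of type $y$ with share $1$, and a male atom $D$ with a small share $\eta$. Link $A$ to $B$, and then $D$ to $B$. Finally, link every $D$ to one female atom with share $\eta'$, which is the switch. The observed types of the $D$'s and the switch are arbitrary.

Near $z^*$, every $B$ has a remainder bounded away from zero after its first link. For small $\eta$, this remainder exhausts $D$, so the switch is untouched. At $z\in Z'$, some $B$ is exhausted by its $A$. The corresponding $D$ then exhausts the switch, provided $\eta'$ is small enough. By compactness, one $\eta'$ works throughout $Z'$. The male case is symmetric. ∎

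The next lemma is the central construction. A small mass of switches detects the market, and a long sequence of layers transmits that information to almost everyone.

**Lemma A.5** (*Layers*). Let $Z_1,\dots,Z_T$ be disjoint compact sets of populations. Say that $s$ dominates $t\ne s$ if some point of $Z_s$ dominates some point of $Z_t$. Take finitely many atoms, with shares summing to one in each observed type, and give each an admissible list.

For each $t$, let $\mathcal E_t$ be a sequence of links between atoms with $t$-compatible lists. Suppose that, at each $z\in Z_t$, the greedy rule on $\mathcal E_t$ exhausts every atom whose list contains $t$. Call the resulting table $\gamma_t(z)$.

Then, for every $\varepsilon>0$, one finite priority economy has a table within $\varepsilon$ of $\gamma_t(z)$ for all $t$ and all $z\in Z_t$.

*Proof.*

**Step 1: switches.** For each $t$, apply Lemma A.4 at every point of $Z_t$ and take a finite subcover. This gives finitely many female *$t$-switches*. At each point of $Z_t$, at least one of them is untouched. All of them are exhausted on $Z_s$ whenever $s\ne t$ does not dominate $t$.

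Similarly, construct male $t$-switches that are exhausted on $Z_s$ whenever $s\neq t$ and $t$ does not dominate $s$. Scale all these blocks so that together they use a share of at most $\delta$ of each type.

**Step 2: copies and links.** Replace each atom $a$ of share $f_a$ by copies $(a,n)$, $n=1-T,\dots,N$, each with share $(1-\delta)f_a/(N+T)$. If $t$ is in position $l$ on the list of $a$, call $n+l$ the *$t$-date* of $(a,n)$. Form one block, with its links in the following order.

1. The internal links of the switch blocks.
2. Links from each copy to all opposite-sex $t$-switches, for every $t$ for which it has a $t$-date at most zero.
3. For $h=1,\dots,N$ in turn, and for each $t$, the sequence $\mathcal E_t$ placed on the copies whose $t$-date is $h$.

At most $T$ copies of each atom appear in stage 2. Choose $N$ so large that their total mass is below the mass of each switch, throughout $\bigcup_tZ_t$.

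**Step 3: the greedy outcome.** Fix $z\in Z_t$. Call the end of stage 2 date $0$. We claim that after date $h$, a copy is exhausted if it has a $t$-date at most $h$, and is untouched otherwise.

Consider $h=0$. A copy with $t$-date at most zero is linked to a $t$-switch left untouched by stage 1. By the choice of $N$, that copy is exhausted. Any other copy is linked only to $s$-switches such that $s\neq t$, its list contains $s$, and $t$ does not appear before $s$. For a man, admissibility then implies that $t$ does not dominate $s$. For a woman, it implies that $s$ does not dominate $t$. In both cases those switches were exhausted in stage 1, so the copy is untouched.

Now consider date $h\ge1$. A link from $\mathcal E_s$, with $s\ne t$, has an endpoint that lists $t$ before $s$, by $s$-compatibility. That endpoint has $t$-date below $h$ and is already exhausted. So the link carries no marriages.

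The links from $\mathcal E_t$ involve one untouched copy of each atom whose list contains $t$. They reproduce the greedy run on $\mathcal E_t$, scaled by $(1-\delta)/(N+T)$, and exhaust exactly those copies. This proves the claim.

**Step 4: conclusion.** Stage 3 contributes $(1-\delta)\frac{N}{N+T}\gamma_t(z)$. Stages 1 and 2 contribute a mass of at most $\delta\sum_kz_k$. Take $\delta$ small and then $N$ large. ∎

## Appendix B. Proofs

### B.1 Proof of Theorem 1

Step 1 proves necessity, Steps 2 and 3 produce an interior point, and Step 4 proves sufficiency.

**Step 1.** The set $\mathcal P$ is a projection of a bounded polyhedron, so it is a polytope. By Lemma A.1, it suffices to show that $(\mu^N(z^t))_t\in\mathcal P$ for each $N$. Write $q^t=q(z^t)$, and label the markets so that a dominating market has the smaller label.

For a contract $e=(i,j,c)$, order the markets by decreasing $q^t_{i,e}-q^t_{j,e}$, with ties resolved in favour of the smaller label. Write $s\rhd_et$ if $s$ comes first. Since the larger of $q_{i,e}$ and $q_{j,e}$ is always one,
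$$s\rhd_et\quad\Longrightarrow\quad q^s_{i,e}\ge q^t_{i,e}\ \text{ and }\ q^s_{j,e}\le q^t_{j,e}.\tag{B.1}$$

Give each member of atom $a$ a uniform index $\omega\in(0,1]$. In market $t$, assign $(a,\omega)$ the contract $e$ with $q^{t,-}_{a,e}<\omega\le q^t_{a,e}$, if there is one. Pair the male and female holders of each contract in any way. List the markets in which $(a,\omega)$ marries by the rank of the contract held. Order markets with the same contract $e$ by $\rhd_e$ for men and in reverse for women. This defines $f_x$, $g_y$, and $\pi^t$ satisfying (1).

Suppose that a man holds $e$ in market $t$ and $s\rhd_et$. By (B.1), he holds $e$ or a better contract in $s$, so he lists $s$ before $t$. Likewise, a woman who holds $e$ in $t$ lists $s$ before $t$ whenever $t\rhd_es$.

For each $s\ne t$, one of these two relations holds. So every couple formed in $t$ has $t$-compatible lists. If $s$ dominates $t$, monotonicity of $q$ gives $s\rhd_et$ for every $e$. So all lists are admissible. This proves (i).

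**Step 2.** Suppose that the markets can be labelled so that dominating markets come first, every $r^t_x$ is nonincreasing in $t$, and every $r^t_y$ is nondecreasing in $t$. We show that the data then belong to $\mathcal P$.

Give men lists of the form $(1,\dots,l)$ and women lists of the form $(T,\dots,l)$, allowing empty lists. By monotonicity, the probabilities can be chosen so that a person of type $k$ lists $t$ with probability $r^t_k$. These lists are admissible, and a man's list and a woman's list that both contain $t$ are $t$-compatible. For such lists, set
$$\pi^t_{xy}(L,L')=\mu^t_{xy}\frac{f_x(L)g_y(L')}{r^t_xr^t_y},$$
or zero if $\mu^t_{xy}=0$. This solves (1).

**Step 3.** Since the populations are pairwise non-proportional, generic vectors $\alpha\in(0,1)^{\mathcal X}$ and $\beta\in(0,1)^{\mathcal Y}$ make the numbers $\phi^t=(\beta\cdot w^t)/(\alpha\cdot m^t)$ distinct. Label the markets by decreasing $\phi^t$. This puts dominating markets first. The rates
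$$r^t_x=\frac{\alpha_x\phi^t}{1+\phi^t},\qquad r^t_y=\frac{\beta_y}{1+\phi^t}$$
lie in $(0,1)$, are strictly monotone in $t$, and give equal masses of married men and women. Choose strictly positive tables with these rates. Step 2 applies to all nearby tables, so $\mathcal P$ has an interior point.

**Step 4.** Take a point of $\mathcal P$ and a solution of (1). Regard the pairs $(x,L)$ and $(y,L')$ as atoms with shares $f_x(L)$ and $g_y(L')$. With these shares fixed, $(\pi^1,\dots,\pi^T)$ lies in a product of transportation polytopes with incompatible cells forced to zero. It is therefore a convex combination of tuples of vertices.

For each such tuple, Lemma A.3 supplies sequences $\mathcal E_t$ to which Lemma A.5 applies with $Z_t=\{z^t\}$. Hence the convex set of data generated by finite priority economies is dense in $\mathcal P$. It therefore contains the interior of $\mathcal P$. Lemma A.2 gives (ii). ∎

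### B.2 Proof of Corollary 1

Both $\mathcal P$ and $\mathcal P^+$ are compact and are the closures of the data generated by finite priority economies. So $\mathcal P^+$ projects onto $\mathcal P$, and its interior projects onto the interior of $\mathcal P$. The slice in the statement therefore meets the interior of $\mathcal P^+$. By convexity, such interior points are dense in the slice. Now apply both parts of Theorem 1 to $\mathcal P^+$. ∎

### B.3 Proof of Proposition 1

Write $\underline r_k=\min_tr^t_k$.

**Step 1.** Ignore admissibility for the moment. We claim that (1) is solvable if and only if there are $h^t_{xy}\in[0,1]$ with
$$\sum_{t,y}h^t_{xy}p^t_{y|x}\le\underline r_x\quad\forall x,\qquad\sum_{t,x}(1-h^t_{xy})p^t_{x|y}\le\underline r_y\quad\forall y.\tag{B.2}$$

Given a solution of (1), charge each couple to a spouse who lists the other market first. Let $h^t_{xy}$ be the fraction charged to the husband. Those charged in market 1 have list $(2,1)$, and those charged in market 2 have list $(1,2)$. These two lists have total probability at most $\underline r_k$, which gives (B.2).

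Conversely, divide the probability $\underline r_k$ between $(2,1)$ and $(1,2)$ so as to cover the charges in markets 1 and 2, respectively. Give list $(t)$ probability $r^t_k-\underline r_k$, and give the empty list the rest. In each market, fill the charged positions with people who list the other market first. Fill the other positions with the remaining married people. This solves (1).

By a separating hyperplane, (B.2) is solvable if and only if each nonnegative combination of its inequalities is solvable. Minimising the combination with weights $(\alpha,\beta)$ over $h$ gives (2).

**Step 2.** Admissibility matters only if one market, say market 1, dominates the other. Rescale market 2 so that $m^1\le m^2$ and $w^1\ge w^2$. Take a solution from Step 1. Let $M^t$ and $W^t$ denote the masses in market $t$ of men and women with given lists. Compatibility gives
$$M^2\{(2),(2,1)\}\le W^2\{(1,2)\}\le W^1\{(1),(1,2)\}\le M^1\{(2,1)\}\le M^2\{(2,1)\}.$$
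All these inequalities must be equalities. So no man has list $(2)$ and no woman has list $(1)$. Thus $r^1_x\ge r^2_x$ and $r^1_y\le r^2_y$. Step 2 of Appendix B.1 now gives an admissible solution. ∎

### B.4 Proof of Theorem 2

Let $\mathcal M$ be the set of continuous nonnegative matrix functions on $Z$ with margins $z$. Let $\mathcal G\subset\mathcal M$ be the convex set of those generated by finite priority economies.

**Step 1.** We show that $\mathcal G$ is uniformly dense in $\mathcal M$. Otherwise, the Hahn–Banach and Riesz theorems give $\bar\mu\in\mathcal M$, a finite measure $\nu$ on $Z$, and a bounded Borel matrix function $H$ with
$$\int H\cdot\bar\mu\,d\nu>\sup_{\mu'\in\mathcal G}\int H\cdot\mu'\,d\nu.\tag{B.3}$$

Enumerate the orderings of $\mathcal X\times\mathcal Y$ as $\mathcal E_1,\dots,\mathcal E_T$. Let $\gamma_t(z)$ be the greedy table of $\mathcal E_t$, with one atom for each observed type. Each $\gamma_t(z)$ marries everyone. By Lemma A.3, $H\cdot\bar\mu\le\max_tH\cdot\gamma_t$ pointwise.

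Partition $Z$ according to the first maximising index. By inner regularity, the parts have compact subsets $Z_t$ whose union omits $\nu$-measure at most $\varepsilon$.

No point of $Z$ dominates another. Indeed, summing $w_ym'_x\ge w'_ym_x$ over $(x,y)$ gives $1\ge1$, so all these inequalities are equalities and $z=z'$. Lemma A.5 therefore applies with list $(1,\dots,T)$ for all men and list $(T,\dots,1)$ for all women.

Append to the resulting block all remaining atoms and all missing links. Everyone now marries at every $z\in Z$. On $Z_t$, the added marriages have mass at most $\varepsilon$. We obtain $\mu'\in\mathcal G$ within $2\varepsilon$ of $\gamma_t$ on each $Z_t$. All tables are uniformly bounded, so this contradicts (B.3) for small $\varepsilon$.

**Step 2.** Set $\mu_0=\mu$. Given a strictly positive $\mu_{n-1}\in\mathcal M$, choose $\mu'_n\in\mathcal G$ so close to it that $\mu_n=2\mu_{n-1}-\mu'_n$ is strictly positive. Then $\mu_n\in\mathcal M$, and
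$$\mu=\sum_{l=1}^n2^{-l}\mu'_l+2^{-n}\mu_n.$$
The last term tends to zero, so $\mu$ is a countable mixture of elements of $\mathcal G$. Lemma A.2 completes the proof.

If $Z$ is finite, $\mu$ lies in the relative interior of $\mathcal M$ and hence in $\mathcal G$ itself. ∎

### B.5 Proof of Theorem 3

Let $S_k=\sigma_kz_k(1-r_k)$ be the signed mass of singles. The second part of (3) is equivalent to
$$dS_k=S_k\,d\log z_k+\sum_{x,y}\tau_{kxy}\,d\log\frac{m_x}{w_y}.\tag{B.4}$$
Steps 1 and 2 prove (i). Steps 3 and 4 prove (ii) for linear functions. Steps 5 and 6 add the higher-order terms.

**Step 1.** Consider the approximation $\mu^N$. Monotonicity of $q$ implies that each $S_k$ is nondecreasing in $m$ and nonincreasing in $w$. Since $\sum_kS_k=\sum_xm_x-\sum_yw_y$, each $S_k$ is 1-Lipschitz in each coordinate.

Form the multigraph whose vertices are the atoms and whose edges are the contracts in use. By (A.2), each edge is the last contract used by an endpoint that has no singles. This maps edges injectively to atoms without singles. A component with $n$ atoms has at least $n-1$ edges, so at most one of its atoms has singles. Call that atom the *root*.

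A component without a root has equal masses of men and women. This confines $z$ to finitely many hyperplanes, which we discard.

Let $\tau^N_{kxy}$ be the mass of $(x,y)$ couples in components whose root has type $k$. Then $S_k$ equals the mass of men minus the mass of women in those components.

There are finitely many possible graphs and sets of roots. On the Borel set where one of them occurs, this expression for $S_k$ is a fixed linear function of $z$. Two Lipschitz functions have equal derivatives almost everywhere on a set where they agree. Differentiating, and splitting each atom's mass into its married and single parts, gives (B.4) almost everywhere. Also, $\sum_k\tau^N_{kxy}=\mu^N_{xy}$.

**Step 2.** On a ball inside the given open set, $\mu^N\to\mu$ pointwise and boundedly. Hence the limiting $S_k$ are Lipschitz, and the derivatives converge in distributions. The $\tau^N$ are nonnegative and uniformly bounded, so a subsequence converges weak-$*$ in $L^\infty$. Its limit satisfies (3) almost everywhere. If $\mu$ is $C^1$, boundedness of $\tau$ and continuity extend Condition S to every point.

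**Step 3.** Write $\hat z_k=z_k/z^0_k$ and $\ell_{xy}=\hat m_x-\hat w_y$. The form $\ell_{xy}$ is the differential of $\log(m_x/w_y)$ at $z^0$. These forms span the linear forms that vanish at $z^0$. Let $E_{xy}$ be the table with a one in cell $(x,y)$ and zeros elsewhere.

Let $\mathcal Q$ be the set of linear maps $\Lambda$ from populations to tables that satisfy the hypotheses of (ii). We show that $\mathcal Q$ is open.

For any linear $\Lambda$, consider the forms $D_k=-\sigma_kz^0_k\,dr_k$ at $z^0$. They depend linearly on $\Lambda$ and vanish at $z^0$ by homogeneity. By accounting, they sum to $\sum_{x,y}\Lambda_{xy}(z^0)\ell_{xy}$. Expand all but one of the $D_k$ in the $\ell_{xy}$ by a fixed linear rule. Define the remaining coefficients by the first part of (3). This gives a signed solution $\tau$ of (3) that is linear in $\Lambda$.

A small perturbation of $\Lambda\in\mathcal Q$ can therefore be absorbed by a small perturbation of its positive solution. So $\mathcal Q$ is open.

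**Step 4.** Let $\mathcal L$ be the convex set of linear maps generated near $z^0$ by a finite priority economy. We show that $\mathcal Q\subset\mathcal L$.

Define a *path block* as follows. Link a male atom of type $x$ and mass $(1+\kappa)\hat m_x$ to a female atom of type $y$ and mass $\hat w_y$. Then attach to the male atom a path of atoms of alternating sex, linked in order. A path atom of type $k$ has mass $2\kappa\hat z_k$.

At $z^0$, each link of the path carries mass $\kappa$ and leaves mass $\kappa$ at its second endpoint. So the greedy table is linear near $z^0$. As $\kappa\to0$, this linear map converges to
$$\hat w_yE_{xy}+\ell_{xy}\Gamma,$$
where $\Gamma$ is the alternating sum of the unit tables along the path, starting with a plus sign. In the limit, the block uses only the masses $\hat m_x$ and $\hat w_y$. Its signed singles are $\ell_{xy}$ for the last type on the path and zero for the other types.

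Take $\Lambda\in\mathcal Q$ with its array $\tau$. For each $(k,x,y)$, use a path block that starts from $(x,y)$ and ends in type $k$, scaled by $\tau_{kxy}$. The limiting shares used are $r_k(z^0)<1$, so these blocks are feasible with room to spare.

The limiting map $\Lambda'$ satisfies $\Lambda'(z^0)=\Lambda(z^0)$. Including the unlinked remainder, its signed singles are
$$S_k(z^0)\hat z_k+\sum_{x,y}\tau_{kxy}\ell_{xy}.$$
By (B.4), these are the signed singles of $\Lambda$. Hence $\Lambda-\Lambda'$ vanishes at $z^0$ and has zero row and column sums. It is therefore a finite sum of terms $\lambda\,\ell_{xy}\Delta$, where
$$\Delta=E_{x'y'}-E_{x''y'}+E_{x''y''}-E_{x'y''}.$$
We may take $\lambda\ge0$, since exchanging $y'$ and $y''$ changes the sign of $\Delta$.

For each such term, use a path block from $(x,y)$ whose types are $y''$ followed by $N$ repetitions of $x',y',x'',y''$. It has $\Gamma=E_{xy''}+N\Delta$. Scale it by $\lambda/N$, let $\kappa\to0$, and then let $N\to\infty$. Its shares vanish and its linear map tends to $\lambda\,\ell_{xy}\Delta$.

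Thus $\mathcal Q$ lies in the closure of $\mathcal L$. Since $\mathcal Q$ is open and $\mathcal L$ is convex, $\mathcal Q\subset\mathcal L$.

Now let $\Lambda$ be the derivative of $\mu$ at $z^0$. By Euler's theorem, $\Lambda(z^0)=\mu(z^0)$, so $\Lambda\in\mathcal Q$. Choose a simplex in $\mathcal Q$ with $\Lambda$ in its interior, and mix the economies for its vertices. All linear maps close to $\Lambda$ are then generated on one common neighbourhood $Z_0$ of $z^0$.

**Step 5.** Fix a cell $(x,y)$. For every cell $(x',y')$, and every probability vector $\theta$ on cells, define
$$\xi_{x'y'}=\frac{2\hat m_{x'}-\hat w_{y'}}{\hat w_y}-1,\qquad\xi_\theta=\sum_{x',y'}\theta_{x'y'}\xi_{x'y'}.$$
Let $g$ be piecewise linear and 1-Lipschitz on $[-1,1]$, with $g(0)=0$. We construct finitely many blocks whose total table, wherever all $|\xi_{x'y'}|<1$, is
$$\hat w_y\,g(\xi_\theta)E_{xy}+\text{a linear map}.\tag{B.5}$$
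Their total shares, and the norm of the linear map, will be at most a constant $B$ independent of $g$ and $\theta$.

For each $(x',y')$, link a male atom of type $x'$ and mass $2\theta_{x'y'}\hat m_{x'}$ to a female atom of type $y'$ and mass $\theta_{x'y'}\hat w_{y'}$. The women are exhausted. The men's remainders are linear in $z$ and sum to $\hat w_y(1+\xi_\theta)<2\hat w_y$.

Partition $[-1,1]$ into intervals on which $g$ is affine. For each interval $I$, create a female atom of type $y$ and mass $|I|\hat w_y$. Link all the preceding male atoms to these atoms, one interval at a time from left to right. All those men marry women of type $y$, so their contribution to the table is linear. Atom $I$ is left with mass $\hat w_y|I\cap[\xi_\theta,1]|$.

Finally, link any chosen subfamily of the interval atoms to a male atom of type $x$ and mass $4\hat m_x$. This exhausts them, because $\xi_{xy}>-1$ implies $4\hat m_x>2\hat w_y$. By mixing over subfamilies, we can make this last contribution equal to
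$$\hat w_y\Big(\int_{\xi_\theta}^1b\Big)E_{xy}$$
for any function $b$ with values in $[0,1]$ that is constant on each interval.

Take $b=(1-g')/2$ and double all shares. The contribution becomes $\hat w_y[1-\xi_\theta-g(1)+g(\xi_\theta)]E_{xy}$. Since $\hat w_y\xi_\theta$ is linear in $z$, this gives (B.5) with the stated bounds.

**Step 6.** For each cell $(x,y)$, with the corresponding variables $\xi$,
$$\frac{\hat m_{x'}}{\hat w_y}-1=\frac{\xi_{x'y}}2,\qquad\frac{\hat w_{y'}}{\hat w_y}-1=\xi_{xy}-\xi_{xy'}.$$
By homogeneity and analyticity, $(\mu_{xy}-\Lambda_{xy})/\hat w_y$ is therefore a convergent power series in $\xi$ with no terms of degree below two. The absolute coefficients of degree $n$ sum to at most $A^n$ for some $A$.

Apply to each monomial the polarisation identity
$$a_1\cdots a_n=\frac1{n!}\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}\Big(\sum_{l\in J}a_l\Big)^n.$$
Since $2^nn^n/n!\le6^n$, the series becomes a sum of powers $\xi_\theta^n$ whose absolute coefficients in degree $n$ sum to at most $(6A)^n$.

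On $[-\rho,\rho]$, the function $a\mapsto a^n$ is a series of piecewise linear functions that vanish at zero and whose Lipschitz constants sum to at most $2n\rho^{n-1}$. To see this, expand its derivative in a uniformly convergent series of step functions and integrate. Extend each of these functions by constants to $[-1,1]$.

Hence, where all $|\xi|<\rho$, the function $\mu-\Lambda$ is a countable combination of terms $\hat w_yg(\xi_\theta)E_{xy}$ as in Step 5. Signs can be absorbed in $g$, so the weights are nonnegative. For each cell, they sum to at most
$$\sum_{n\ge2}2n(6A)^n\rho^{n-1}=O(\rho).$$

Scale the blocks of Step 5 by these weights. They use a share of at most $\delta=O(\rho)$ of each type. Their total table is $\mu-\Lambda+\Lambda_\rho$, where $\Lambda_\rho$ is linear with norm $O(\rho)$.

For small $\rho$, Step 4 gives an economy that generates $(\Lambda-\Lambda_\rho)/(1-\delta)$ on $Z_0$. Scale it by $1-\delta$ and add it to these blocks. The resulting priority economy generates $\mu$ near $z^0$, under both TU and NTU by Lemma A.2. ∎

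### B.6 Proof of Corollary 2

Normalise the vectors of married masses so that each side has mass one. They are distinct. By Theorem 2, one finite TU economy, with surplus $\Psi$, generates $\mu^t$ at the population $(z^t_kr^t_k)_k$ for every $t$, with everyone married.

Give each person of type $k$ a latent type $a$ from that economy. Independently, draw $\omega$ uniformly on $(0,1]$ and give the person a cost of marrying $\chi=\#\{s:r^s_k<\omega\}$. The new latent type $(a,\chi)$ takes finitely many values. Set
$$\Phi\big((a,\chi),(a',\chi')\big)=\varepsilon\Psi(a,a')-\chi-\chi',\qquad\zeta^t_k=\#\{s:r^s_k<r^t_k\}+\tfrac12.$$
Then $\zeta^t_k-\chi\ge\frac12$ if $\omega\le r^t_k$, and $\zeta^t_k-\chi\le-\frac12$ otherwise.

With finitely many types, the assignments of stable TU matchings are exactly those that maximise total surplus, by linear programming duality (Shapley and Shubik, 1972). In market $t$, total surplus is the sum of $\zeta^t_k-\chi$ over married people, plus $\varepsilon$ times the total of $\Psi$ over couples.

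The first term is maximal exactly when the married people are those with $\omega\le r^t_k$. This is feasible, because their masses balance. For small $\varepsilon$, the solutions of each of the $T$ linear programs are the maximisers of total $\Psi$ among the maximisers of the first term.

By independence, the married people form the economy $\Psi$ at population $(z^t_kr^t_k)_k$. In that economy, every optimal assignment marries everyone and has table $\mu^t$. ∎

### B.7 Proof of Corollary 3

Let $\mu$ be the data, and let $\mu'$ be the tables of the given economy. For small $\lambda>0$, the point $(\mu-\lambda\mu')/(1-\lambda)$ is interior to $\mathcal P$. By Theorem 1, it is generated by a finite TU economy.

Combine the two economies with shares $\lambda$ and $1-\lambda$, and give cross pairs surplus $-1$. Multiply the first surplus by $1/\lambda$ and the second by $\varepsilon>0$. Positive rescaling does not change stable tables, so the combined economy generates $\mu$. With the rescaled stable matchings, its mean payoffs equal the given ones plus $O(\varepsilon)$. ∎
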